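\documentclass[12pt]{amsart}

\title[Quantum states with prescribed marginals]{Existence of quantum
states with prescribed marginals \\ via linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lvec}{\boldsymbol{\lambda}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
Given density operators $\rho_1,\dots,\rho_n$, let $R$ be the least rank
of a joint state having them as marginals. The one-body quantum marginal
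problem asks when $R=1$. We show that the value $\beta$ of one explicit
linear program satisfies
\[
\beta\le R\le C_n\max(\beta,1)
\]
for all spectra and in all dimensions, finite or infinite, with $C_n$
depending only on $n$. For $n\ge3$, the necessary condition $\beta\le1$
for a pure state becomes sufficient once three of the marginals are
tensored with a maximally mixed state of bounded dimension. We then
treat the marginals $\rho_i^{\otimes N}$. We compute the exponential
growth rate of $R$, and give an explicit entropic quantity $\kappa$ such
that a pure state with exactly these marginals exists for all large $N$
if $\kappa<0$, and for no $N$ if $\kappa>0$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a quantum system with $n\ge2$ parts and Hilbert space
\[
V=V_1\otimes\dots\otimes V_n .
\]
A density operator $\rho$ on $V$ induces a marginal $\rho_i$ on each
$V_i$ by partial trace. When $\rho$ is pure, the spectrum $\lambda^i$ of
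$\rho_i$ describes the entanglement between part $i$ and the others.
The \emph{one-body quantum marginal problem} asks which tuples
$\lvec=(\lambda^1,\dots,\lambda^n)$ arise in this way. We discard zero
eigenvalues and write $\lambda^i_1\ge\lambda^i_2\ge\dots>0$. The number
$d_i$ of eigenvalues may be finite or countably infinite.

\begin{definition}
Let $R(\lvec)$ be the least rank of a density operator whose marginals
have spectra $\lambda^1,\dots,\lambda^n$. We call $\lvec$
\emph{compatible} if $R(\lvec)=1$.
\end{definition}

Bryan, Reichstein and Van Raamsdonk~\cite{BRV} found a criterion for
compatibility, valid in all finite dimensions, when each $\lambda^i$ is
uniform. It is arithmetically delicate, but simple up to a factor of
two. If $d_n$ is the largest dimension and $P=d_1\cdots d_{n-1}$, then
$d_n\le P$ is necessary and $d_n\le P/2$ is sufficient. The aim of this
paper is to find a criterion of the same kind for arbitrary spectra, and
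to deduce a sharp one for many copies of a system.

\subsection*{Relation to linear programming:}

Let $X_i$ be the index set of $\lambda^i$, and
$X=X_1\times\dots\times X_n$. A \emph{coupling} of $\lvec$ is a
probability distribution $p$ on $X$ with marginals $\lambda^i$. An
\emph{$i$-line} is a subset $\ell\subset X$ obtained by fixing all
coordinates except the $i$th. Its \emph{load} is
\[
\sum_{x\in\ell}\frac{p(x)}{\lambda^i_{x_i}} .
\]
Let $\beta(\lvec)$ be the minimum, over all couplings, of the supremum
of the loads of all lines. In finite dimensions this is a linear
program. For uniform spectra its value is $d_n/P$. The principle behind
our results is the following.
\begin{quote}
{\it Up to a loss that does not depend on the dimensions, $\beta$ is the
only obstruction in the one-body quantum marginal problem.}
\end{quote}

This loss becomes negligible for the tensor powers
$\lvec^{\otimes N}=((\lambda^1)^{\otimes N},\dots,(\lambda^n)^{\otimes N})$.
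Suppose the $d_i$ are finite. For a probability vector $q$ on $X_i$ let
$H(q)=-\sum q_k\log q_k$ and $D_i(q)=\sum q_k\log(q_k/\lambda^i_k)$. For
$t\ge0$ put
\[
h_i^+(t)=\max_{D_i(q)\le t}H(q),\qquad
h_i^-(t)=\min_{D_i(q)\le t}\bigl(H(q)+D_i(q)\bigr).
\]
Define $\kappa(\lvec)$ to be the maximum, over $t\ge0$ and $i\ne j$, of
the quantities
\begin{equation}\label{e.kappa}
h_i^+(t)-\sum_{l\ne i}h_l^+(t)
\qquad\text{and}\qquad
h_i^-(t)-h_j^-(t)-\sum_{l\ne i,j}h_l^+(t).
\end{equation}

\begin{theorem}\label{thm.copies}
For all finite spectra $\lvec$,
\[
\lim_{N\to\infty}\frac1N\log R(\lvec^{\otimes N})=\max(\kappa(\lvec),0).
\]
Moreover:

If $\kappa(\lvec)<0$, then $\lvec^{\otimes N}$ is compatible for all
sufficiently large $N$.

If $\kappa(\lvec)>0$, then $\lvec^{\otimes N}$ is compatible for no
$N\ge1$.
\end{theorem}

The marginals here are matched exactly, including their exponentially
unlikely parts. At $t=0$ both quantities in~\eqref{e.kappa} equal
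$H(\lambda^i)-\sum_{l\ne i}H(\lambda^l)$, and one recovers the usual
subadditivity constraints on entropy. Those constraints alone are not
sufficient; see Example~\ref{ex.second}.

Theorem~\ref{thm.copies} rests on the following single-copy theorem,
which makes the principle above precise. Set $C_n=14n^3(2n+1)^n$, and
let $u_m$ be the uniform distribution on $m$ points.

\begin{theorem}\label{thm.LP}
Let $\lvec$ be any tuple of spectra, finite or infinite, and let
$\beta=\beta(\lvec)$.

\smallskip
(a) $R(\lvec)\ge\beta$. In particular, compatibility implies
$\beta\le1$.

\smallskip
(b) $R(\lvec)\le C_n\max(\beta,1)$.

\smallskip
(c) If $n\ge3$ and $m\ge C_n\max(\beta,1)$ is an odd integer, then
\[
(\lambda^1\otimes u_m,\ \lambda^2\otimes u_m,\ \lambda^3\otimes u_m,\
\lambda^4,\dots,\lambda^n)
\]
is compatible.

\smallskip
(d) Let $n\ge3$, let $s\ge4C_n$ be an odd integer, and put $W=6s^4$.
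Suppose that all $d_i$ are finite, and that $d_i\ge W$ and
$\lambda^i_1\le\frac s6\lambda^i_W$ for $i=1,2,3$. If
$\beta\le s^{-13}$, then $\lvec$ itself is compatible.
\end{theorem}

Parts (a) and (c) say that the linear program decides the marginal
problem up to the spectra of one GHZ state of bounded size. In infinite
dimensions, parts (a) and (b) give an exact criterion: a joint state of
finite rank exists if and only if $\beta<\infty$.

For fixed finite dimensions, the compatible tuples form a polytope. Its
inequalities were described through Schubert calculus by Berenstein and
Sjamaar~\cite{BS} and Klyachko~\cite{Kly}. They are numerous: for
$7\times7\times7$ there are more than $60{,}000$ up to
symmetry~\cite{BDR}. Membership in the polytope lies in
$\mathrm{NP}\cap\mathrm{coNP}$~\cite{BCMW} and can be tested
approximately by scaling~\cite{BFG}. Necessary conditions valid in all
dimensions were found by Huber and Wyderka~\cite{HW} and
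Morelli~\cite{Mor}, among others. Sufficient conditions in all
dimensions are known for special spectra, as in~\cite{BRV}
and~\cite{BCI}. The problem of finding the ranks of states with two
given marginals was posed in~\cite{LPW} and answered by Li and
Poon~\cite{LP}. For general $n$, rank reduction gives an upper bound on
$R$ which grows with the dimensions~\cite{CJK}. We know of no earlier
linear program of polynomial size that is necessary for arbitrary
spectra and is also sufficient up to a dimension-independent loss.

Theorem~\ref{thm.LP} is not an exact single-copy criterion, and its
constants are large. For uniform spectra the theorem of~\cite{BRV} is
much sharper. Some constant loss is unavoidable for this linear program;
see Remark~\ref{rem.gap}. We do not decide compatibility of
$\lvec^{\otimes N}$ when $\kappa=0$, and we do not know whether the
hypothesis on the largest eigenvalues in (d) can be dropped.

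\begin{example}
Rational compatible triples are exactly the normalized triples of
partitions with non-zero Kronecker coefficient $g$~\cite{Kly,CHM}. So if
$g(a\lambda,a\mu,a\nu)\ne0$ for some integer $a\ge1$, then the
normalized triple has $\beta\le1$. Conversely, suppose $\beta\le1$, and
repeat each row of the three partitions $C_3+1$ times. Then some
stretching of the resulting triple has non-zero Kronecker coefficient.
\qed
\end{example}

Section~\ref{sec.background} collects the standard facts that we use.
Section~\ref{sec.prelim} contains the main combinatorial step: a
coupling with bounded loads can be replaced by one with boundedly many
points on each line, without changing its marginals. We prove
Theorem~\ref{thm.LP} in Section~\ref{sec.LP}, and
Theorem~\ref{thm.copies} in Sections~\ref{sec.first}
and~\ref{sec.second}. Section~\ref{sec.examples} contains examples.

\section{Background}\label{sec.background}

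\subsection*{Free supports}

Two distinct points of $X$ are \emph{collinear} if they lie on a common
line. A subset of $X$ is \emph{free} if no two of its points are
collinear. Fix orthonormal bases of the $V_i$ indexed by $X_i$, and let
$(e_x)_{x\in X}$ be the product basis. The following observation is well
known. Franz~\cite{Franz} used it to produce points of moment polytopes.

\begin{lemma}\label{lem.free}
Let $p\ge0$ be a summable function on $X$ with free support, and let
$\psi=\sum_x\sqrt{p(x)}\,e_x$. Then each marginal of $\psi\psi^*$ is
diagonal, and its diagonal is the corresponding marginal of $p$.
\end{lemma}

\begin{proof}
An off-diagonal entry of the $i$th marginal is a sum of terms
$\sqrt{p(x)p(y)}$ with $x\ne y$ on a common $i$-line. All such terms
vanish.
\end{proof}

\subsection*{The moment polytope}

Fix finite dimensions $d_1,\dots,d_n$. By Kirwan's convexity
theorem~\cite{Kir}, the tuples of weakly decreasing marginal spectra of
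pure states on $V$ form a convex set. We need this only for
Theorem~\ref{thm.LP}(d).

\subsection*{Types}

We recall the method of types~\cite[Ch.~2]{CK}. Let $X_i$ be finite. A
\emph{type} is a probability vector $q$ on $X_i$ with $Nq$ integral. Its
\emph{class} $T_q\subset X_i^N$ is the set of words with empirical
distribution $q$. There are $e^{o(N)}$ types, and
\begin{equation}\label{e.types}
|T_q|=e^{NH(q)+o(N)}
\end{equation}
uniformly in $q$. Under $(\lambda^i)^{\otimes N}$, each word of $T_q$
has weight $e^{-N(H(q)+D_i(q))}$. Thus $T_q$ has total weight
$e^{-ND_i(q)+o(N)}$.

The function $h_i^+$ is concave and $h_i^-$ is convex. Both are
continuous at $0$ by compactness, and both are constant for large $t$.
Hence they are uniformly continuous on $[0,\infty)$, and the maximum
defining $\kappa$ is attained.

\section{Combinatorial preliminaries}\label{sec.prelim}

\subsection*{Notational conventions}

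A \emph{vertex} is an element of the disjoint union of the $X_i$. A
point $x\in X$ has $n$ vertices and lies on $n$ lines. In this section
the vertices carry positive weights $w(v)$, with the same finite total
on each $X_i$. The total need not be $1$. A coupling is a function
$p\ge0$ on $X$ with marginals $w$. The \emph{share} of $x$ in direction
$i$ is $p(x)/w(x_i)$. A share is at most $1$, and the load of an
$i$-line is the sum of the shares of its points in direction $i$.

The set of couplings is compact in $\ell^1(X)$, and each load is lower
semicontinuous. So the minimum defining $\beta$ is attained in infinite
dimensions too.

\begin{proposition}\label{prop.sparse}
Let $B\ge1$. If some coupling has all loads at most $B$, then some
coupling has at most $14n^2(2n+1)^nB$ points of its support on every
line.
\end{proposition}

We first treat finite $X$. Put $K=2n$.

\subsection*{Assigning points to vertices}

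The first lemma uses the rounding method of Beck and Fiala~\cite{BF},
arranged so that the marginals are never changed.

\begin{lemma}\label{lem.owner}
Suppose that $X$ is finite and that some coupling has all loads at most
$B$. Then there is a coupling $p$ with all loads at most $B+K$ and with
the following property. Each point of $\supp p$ can be assigned to one
of its vertices, called its \emph{owner}, so that no vertex owns more
than $K$ points.
\end{lemma}

\begin{proof}
Start with the given coupling $p$. We maintain a set $F\subset\supp p$
of points at which $p$ may still change. Initially $F=\supp p$. While
$F$ is non-empty, do the following.

If some vertex lies in at least one and at most $K$ points of $F$, make
it the owner of these points and remove them from $F$.

Otherwise, every vertex that meets $F$ lies in more than $K$ points of
$F$. There are fewer than $n|F|/K=|F|/2$ such vertices. Call a line
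\emph{crowded} if it contains more than $K$ points of $F$. There are
likewise fewer than $|F|/2$ crowded lines. Hence there is a non-zero
real function $\delta$ supported on $F$ whose marginals vanish and whose
load on each crowded line is zero. It takes a negative value. Replace
$p$ by $p+t\delta$, with $t>0$ maximal subject to non-negativity, and
remove from $F$ the points at which $p$ now vanishes.

Each step shrinks $F$, so the process stops. A vertex becomes an owner
at most once. The load of a line is unchanged for as long as the line is
crowded. After that, at most $K$ of its points change, and each ends
with share at most $1$.
\end{proof}

\subsection*{Merging and transport}

After Lemma~\ref{lem.owner}, a line may still carry arbitrarily many
points with tiny shares. We merge these points, and then repair the
marginals by passing mass from heavier vertices to lighter ones.

\begin{lemma}\label{lem.merge}
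Under the hypotheses of Lemma~\ref{lem.owner}, some coupling has at most
$(K+1)^nL$ points of its support on every line, where
\[
L=2K(B+K)+1+(n-1)K .
\]
\end{lemma}

\begin{proof}
Take $p$ as in Lemma~\ref{lem.owner}. For an $i$-line $\ell$, let
$O_\ell$ be the set of points $x\in\ell\cap\supp p$ owned by $x_i$. The
sets $O_\ell$ partition $\supp p$. Divide each $O_\ell$ into groups,
using shares in direction $i$. A point of share at least $1/(2K)$ forms
a group by itself. The remaining points are collected greedily into
groups of total share at most $1/K$, all but at most one of which have
total share at least $1/(2K)$. This gives at most $2K(B+K)+1$ groups.

Let $x^1,\dots,x^r$ be a group on an $i$-line, with $i$th vertices
$v_1,\dots,v_r$ ordered so that $w(v_1)\ge\dots\ge w(v_r)$. Move all the
mass of the group to $x^1$. Doing this for every group gives a function
$p'\ge0$; call its marginals $w'$. Each line contains at most $L$ points
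of $\supp p'$. Indeed, there is one for each of its groups, and the
others are owned by its $n-1$ fixed vertices.

We now construct a non-negative $X_i\times X_i$ matrix $\pi_i$ with row
sums $w'$ and column sums $w$. For a group as above and $2\le t\le r$,
put $M_t=\sum_{a\ge t}p(x^a)$. When $r\ge2$ the total share is at most
$1/K$, so the ordering gives
\begin{equation}\label{e.chain}
M_t\le w(v_t)\sum_{a\ge t}\frac{p(x^a)}{w(v_a)}\le\frac{w(v_t)}K .
\end{equation}
Writing $E_{u,v}$ for the matrix units, set
\[
\pi_i=\sum_{v\in X_i}w(v)E_{v,v}
+\sum_{\text{groups on $i$-lines}}\ \sum_{t=2}^r
M_t\,(E_{v_{t-1},v_t}-E_{v_t,v_t}).
\]
The column sums are $w$. A group changes the sum of row $v_1$ by $M_2$,
and the sum of row $v_t$ by $-p(x^t)$ for $t\ge2$. This is exactly the
effect of merging the group on the $i$th marginal. Groups in other
directions do not affect that marginal, so the row sums are $w'$.

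A vertex occurs as some $v_t$ in at most $K$ groups, because $v_t$ owns
$x^t$. By~\eqref{e.chain}, $\pi_i$ is therefore non-negative. For the
same reason it has at most $K+1$ non-zero entries in each row and in
each column.

Finally, define
\[
p''(y)=\sum_{x\in\supp p'}p'(x)\prod_{i=1}^n\frac{\pi_i(x_i,y_i)}{w'(x_i)} .
\]
This is a coupling with marginals $w$. If $y$ ranges over a fixed
$i$-line, then the points $x$ that contribute lie on at most
$(K+1)^{n-1}$ $i$-lines. There are at most $L$ on each, and each
contributes to at most $K+1$ values of $y_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.sparse}]
With $B+1$ in place of $B$, the number $L$ in Lemma~\ref{lem.merge} is
$4nB+10n^2+2n+1\le14n^2B$. In particular the proposition holds for
finite $X$.

In general, restrict the given coupling to the box spanned by the first
$N$ vertices of each $X_i$. Let $\varepsilon_N$ be the mass lost, so
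that $\varepsilon_N\to0$. Suppose a vertex $v$ of the box now falls
short of its weight by $\delta_v>0$. Add a point of mass $\delta_v$
consisting of $v$ and $n-1$ new vertices, each of weight $\delta_v$. No
line contains two added points. We obtain a finite coupling with loads
at most $B+1$, in which the new vertices have total weight at most
$n^2\varepsilon_N$.

Apply Lemma~\ref{lem.merge} to it, and discard the points that contain a
new vertex. The resulting functions $p_N$ on $X$ satisfy the required
bound on lines. Their marginals are at most $w$ and converge to $w$ in
$\ell^1$. They therefore form a tight family, and a subsequence
converges in $\ell^1$ to a coupling. The bound on lines passes to the
limit.
\end{proof}

\begin{corollary}\label{cor.colour}
Let $B\ge1$. If some coupling has all loads at most $B$, then there is a
coupling whose support can be coloured with at most $C_nB$ colours so
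that collinear points have different colours.
\end{corollary}

\begin{proof}
If every line contains at most $L_0$ points of the support, then a point
is collinear with at most $n(L_0-1)$ others. Colour greedily.
\end{proof}

\section{Proof of Theorem~\ref{thm.LP}}\label{sec.LP}

\textbf{Proof of part (a):} This is Bessel's inequality, as in the easy
half of the Schur--Horn theorem. Let $\rho=\sum_{a=1}^R\psi_a\psi_a^*$
have the prescribed marginals. Work in eigenbases of the $\rho_i$, and
let $p(x)=\sum_a|\psi_a(x)|^2$. This is a coupling. Fix $i$ and write
$x=(k,y)$, where $k=x_i$ and $y$ lists the other coordinates. Since
$\rho_i$ is diagonal, the functions
\[
\varphi_k(y,a)=\psi_a(k,y)\big/\sqrt{\lambda^i_k}
\]
are orthonormal. Hence $\sum_k|\varphi_k(y,a)|^2\le1$ for each $(y,a)$.
Summing over $a$ shows that the $i$-line given by $y$ has load at most
$R$.

\smallskip
\textbf{Proof of part (b):} We may assume $\beta<\infty$. Take the
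coloured coupling $p$ of Corollary~\ref{cor.colour}, with
$B=\max(\beta,1)$. Each colour class is free. Let $\psi_c$ be the vector
given by Lemma~\ref{lem.free} for the restriction of $p$ to colour $c$.
Then $\sum_c\psi_c\psi_c^*$ has the required marginals.

\smallskip
\textbf{Proof of part (c):} Take the same $p$, and regard the colours as
elements of $\ZZ/m$. Replace each point $x$ of colour $c$ by the $m$
points
\[
\bigl((x_1,h),\ (x_2,h+c),\ (x_3,h+2c),\ x_4,\dots,x_n\bigr),
\qquad h\in\ZZ/m,
\]
each with mass $p(x)/m$. The result is a coupling of the spectra in (c).

Suppose two of the new points differ in at most one coordinate. They
agree in two of the first three coordinates. Since $m$ is odd, they have
the same $h$ and the same $c$. The underlying points of $X$ are equal or
collinear, and have the same colour, so they are equal. Thus the support
is free, and Lemma~\ref{lem.free} applies.

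\smallskip
\textbf{Proof of part (d):} We look for the uniform factors of part (c)
inside the given spectra.

\smallskip
\emph{Step 1: making most eigenvalues repeat.} For $i=1,2,3$, cut $X_i$
into consecutive \emph{windows} of length $W$. The last window may be
shorter. For a window $I$ with first index $a$ and last index $b$,
consider the polytope
\[
\Bigl\{\,w\ :\ \lambda^i_a\ge w_a\ge w_{a+1}\ge\dots\ge w_b\ge\lambda^i_b,
\quad\sum_{k\in I}w_k=\sum_{k\in I}\lambda^i_k\Bigr\}.
\]
It contains $\lambda^i|_I$. Unless it is a point, it is a hyperplane
section of a simplex whose extreme points have at most one strict
descent. Its own extreme points lie on edges of the simplex, so they
have at most two strict descents.

Choosing an extreme point in every window gives a positive, weakly
decreasing probability vector. The tuple $\lvec$ is a convex combination
of tuples obtained in this way, with $\lambda^4,\dots,\lambda^n$
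unchanged. By Kirwan's theorem it suffices to show that each such tuple
is compatible. Fix one, and denote its weights by $w$.

\smallskip
\emph{Step 2: bundles.} Cut each window into consecutive blocks of
length $s^2$, possibly leaving a shorter block at the end of the last
window. A block of length $s^2$ on which $w$ is constant is a
\emph{core}. An index lying in no core is \emph{stray}. A full window
has at least $6s^2-2\ge5s^2$ cores and at most $2s^2$ stray indices. The
last window has fewer than $3s^2$ stray indices.

Attach the stray indices to distinct cores. Those of the first window go
to cores of the first window, and those of any later window go to cores
of the preceding window. The counts above show that this is possible. A
\emph{bundle} is a core together with its stray index, if it has one.
The bundles partition $X_i$.

A stray index weighs at most $s/6$ times as much as an index of its
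core. In the first window this is the hypothesis
$\lambda^i_1\le\frac s6\lambda^i_W$, and elsewhere it follows from
monotonicity. So a stray index carries a fraction at most $1/(6s)$ of
the weight of its bundle.

\smallskip
\emph{Step 3: coupling the bundles.} For $k\in X_i$ lying in the window
$I$, and for a bundle $A$, put $S_i(k,A)=w(I\cap A)/w(I)$. Since
$w(I)=\lambda^i(I)$, the stochastic matrix $S_i$ maps $\lambda^i$ to the
vector of bundle weights. A bundle meets at most two windows, and a
window meets at most $W$ bundles. Hence
\[
\sum_kS_i(k,A)\le2W,\qquad
\sum_A\frac{S_i(k,A)}{w(A)}\le\frac W{w(I)}\le\frac W{\lambda^i_k}.
\]
Apply $S_1,S_2,S_3$ independently to the first three coordinates of an
optimal coupling of $\lvec$. We get a coupling in which the first three
coordinates are bundles. By the two displayed bounds, its loads are at
most
\[
(2W)^3\beta=1728s^{12}\beta\le1 .
\]
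Corollary~\ref{cor.colour} now gives a coupling $p$ of the same weights,
coloured by integers $0\le c<C_n$ so that collinear points have
different colours.

\smallskip
\emph{Step 4: expanding a point.} Identify each core with $(\ZZ/s)^2$.
Let $z=(A_1,A_2,A_3,z_4,\dots,z_n)\in\supp p$ have colour $c$. Let
$\gamma_i$ be the fraction of the weight of $A_i$ carried by its stray
index, or $0$ if it has none. Put
$\Gamma=\gamma_1+\gamma_2+\gamma_3\le1/(2s)$. For $u\in\ZZ/s$ define
\[
a_i(u)=\frac{1-\gamma_i}s-(\Gamma-\gamma_i)\,\mathbf 1_{u=c},
\]
so that $\sum_ua_i(u)=1-\Gamma$. For $u_1+u_2+u_3=0$ in $\ZZ/s$ define
\[
Q(u_1,u_2,u_3)=\frac{a_1(u_1)+a_2(u_2)+a_3(u_3)}s-\frac{2(1-\Gamma)}{s^2}.
\]
The three marginals of $Q$ are $a_1,a_2,a_3$, and
$Q\ge(1+\Gamma-2s\Gamma)/s^2\ge0$.

We define a measure $\nu_z$ on
$A_1\times A_2\times A_3\times\{(z_4,\dots,z_n)\}$. Its points come in
four kinds $j=0,1,2,3$. For kind $j$, put $e=4c+j$.
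\begin{itemize}
\item Kind $0$: for each $h\in\ZZ/s$ and each triple with
$u_1+u_2+u_3=0$, put mass $Q(u_1,u_2,u_3)/s$ on
\[
\bigl((u_1,h),\ (u_2,h+e),\ (u_3,h+2e)\bigr).
\]
\item Kind $j\ge1$, when $A_j$ has a stray index: for each $h\in\ZZ/s$,
take
\[
\bigl((c,h),\ (c,h+e),\ (c,h+2e)\bigr),
\]
replace its $j$th entry by that stray index, and put mass $\gamma_j/s$
on the result.
\end{itemize}
The stray index of $A_i$ receives mass $\gamma_i$. The core index
$(u,h)$ of $A_i$ receives
\[
\frac{a_i(u)+(\Gamma-\gamma_i)\mathbf 1_{u=c}}s=\frac{1-\gamma_i}{s^2}.
\]
So the $i$th marginal of $\nu_z$ is $w|_{A_i}/w(A_i)$ for $i=1,2,3$.
Therefore $\sum_zp(z)\nu_z$ is a coupling with marginals $w$.

\smallskip
\emph{Step 5: the support is free.} Suppose $y\in\supp\nu_z$ and
$y'\in\supp\nu_{z'}$ differ in at most one coordinate. Then $z$ and $z'$
are equal or collinear. Also $y$ and $y'$ agree in two of their first
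three entries, at most one of which is stray.

If both of these entries lie in cores, their second components determine
$h$ and $e$ modulo $s$, because $s$ is odd. As $0\le e<4C_n\le s$, they
determine the colour and the kind. If one entry is stray, it determines
the kind. The other entry then determines the colour by its first
component, and hence $h$ by its second.

In both cases $z$ and $z'$ have the same colour, so $z=z'$. Moreover $y$
and $y'$ have the same kind and the same $h$. For kind $0$, any two of
$u_1,u_2,u_3$ determine the third. Thus $y=y'$, and
Lemma~\ref{lem.free} completes the proof. \qed

\section{Proof of the first part of Theorem~\ref{thm.copies}}
\label{sec.first}

Write $\kappa=\kappa(\lvec)$ and $\beta_N=\beta(\lvec^{\otimes N})$. By
Theorem~\ref{thm.LP}, it is enough to estimate $\beta_N$. Let $G_i(t)$
be the union of the classes $T_q\subset X_i^N$ with $D_i(q)\le t$. By
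Section~\ref{sec.background}:
\begin{itemize}
\item $G_i(t)$ has at most $e^{Nh_i^+(t)+o(N)}$ elements;
\item each of them has weight at most $e^{-Nh_i^-(t)}$;
\item the complement of $G_i(t)$ has weight at most $e^{-Nt+o(N)}$.
\end{itemize}
The lower bound below is a large deviation counterpart of the chain
rules for smooth entropies~\cite{VDTR}.

\begin{lemma}\label{lem.lower}
$\liminf_{N\to\infty}\frac1N\log\beta_N\ge\kappa$.
\end{lemma}

\begin{proof}
Fix $t'>t\ge0$, put $G_l=G_l(t')$, and take an optimal coupling. Let
$T=T_q$ be a class in part $j$ with $D_j(q)\le t+o(1)$. For large $N$,
at least half of the weight of $T$ is carried by the set $Y$ of points
$x$ with $x_j\in T$ and $x_l\in G_l$ for all $l\ne j$.

First choose $q$ with $H(q)\to h_j^+(t)$. The $j$-lines meeting $Y$ have
total load at least $|T|/2$. Therefore
\[
|T|/2\le\beta_N\prod_{l\ne j}|G_l| .
\]

Next choose $q$ with $H(q)+D_j(q)\to h_j^-(t)$, and let $i\ne j$. The
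set $Y$ is covered by $|T|\prod_{l\ne i,j}|G_l|$ $i$-lines. On each of
them, the points of $Y$ have mass at most $\beta_Ne^{-Nh_i^-(t')}$.
Dividing by $|T|$ gives
\[
e^{-Nh_j^-(t)+o(N)}\le\beta_N\,e^{-Nh_i^-(t')}\prod_{l\ne i,j}|G_l| .
\]
Take logarithms in the two inequalities, let $N\to\infty$, and then let
$t'\to t$. This bounds the lower limit below by every quantity
in~\eqref{e.kappa}.
\end{proof}

\begin{proposition}\label{prop.upper}
Let $a\ge0$ and $a>\kappa$. Then $\beta_N\le e^{N(a-\eta)+o(N)}$ for
some $\eta>0$.
\end{proposition}

\begin{proof}
Recall that the $h_i^\pm$ are uniformly continuous and that
$h_i^+(0)=h_i^-(0)$. So we can choose $\eta>0$ such that, with
$\theta=a-\eta$, the following hold for all $i\ne j$, all $t\ge2\eta$
and $t'=t-2\eta$:
\begin{align}
h_i^+(t)-\sum_{l\ne i}h_l^+(t')&\le\theta,\label{e.one}\\
h_j^-(t')-h_i^-(t)-\sum_{l\ne i,j}h_l^+(t')&\le\theta,\label{e.two}\\
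h_i^+(2\eta)-\sum_{l\ne i}h_l^-(2\eta)&\le\theta.\label{e.three}
\end{align}
Note that $\theta\ge-\eta$.

\smallskip
\emph{Claim.} Let $q_i$ be a probability vector on $X_i$ with
$D_i(q_i)=t>2\eta$. There are probability vectors $q_l$ on $X_l$, for
$l\ne i$, such that $D_l(q_l)\le t'$ and
\[
E_j:=H(q_j)+D_j(q_j)-t-\sum_{l\ne j}H(q_l)\le\theta
\qquad(j=1,\dots,n).
\]

To prove this, start by taking each $q_l$ with $l\ne i$ to attain
$h_l^+(t')$. Then $E_i\le\theta$ by~\eqref{e.one}. We are done unless
$E_j>\theta$ for some $j\ne i$. In that case move $q_j$ along a segment
to a vector attaining $h_j^-(t')$. The segment stays in the convex set
$\{D_j\le t'\}$. At its end $E_j\le\theta$, by~\eqref{e.two} and the
inequality $H(q_i)+t\ge h_i^-(t)$. Stop at a point where $E_j=\theta$.
There we have
\[
H(q_j)-\sum_{l\ne j}H(q_l)=\theta+t-D_j(q_j)\ge\theta+2\eta\ge\eta .
\]
For every $l\ne j$ we have $D_l(q_l)\le t$, and hence
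$E_l\le H(q_l)-H(q_j)\le-\eta\le\theta$. This proves the claim.

\smallskip
We now construct a coupling for large $N$. Call a class $T_{q_i}$ in
part $i$ \emph{rare} if $t=D_i(q_i)>2\eta$. Apply the claim to it, and
round the other $q_l$ to types. By uniform continuity we then have
$D_l(q_l)\le t-\eta$ for $l\ne i$, and $E_j\le\theta+o(1)$ for all $j$,
uniformly over the rare classes.

Process the rare classes of all parts in order of decreasing $t$. When a
class is processed, spread the part of its weight not yet used uniformly
over its box $T_{q_1}\times\dots\times T_{q_n}$. The mass of this box is
at most $e^{-Nt+o(N)}$. It is therefore at most $e^{-N\eta+o(N)}$ times
the weight of each of the other $n-1$ classes in the box, none of which
has been processed yet. There are only $e^{o(N)}$ boxes, so no class is
overdrawn. By~\eqref{e.types}, the box adds at most
\[
\frac{e^{-Nt+o(N)}\,e^{N(H(q_j)+D_j(q_j))}}{\prod_{l\ne j}|T_{q_l}|}
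=e^{NE_j+o(N)}\le e^{N\theta+o(N)}
\]
to the load of any $j$-line.

When all rare classes have been processed, the unused weights $w_i$ are
supported on $G_i(2\eta)$. They have a common total $\sigma=1-o(1)$.
Complete the coupling by adding
$\sigma^{1-n}w_1\otimes\dots\otimes w_n$. This adds at most
\[
\sigma^{1-n}\,|G_i(2\eta)|\prod_{l\ne i}e^{-Nh_l^-(2\eta)}
\le e^{N\theta+o(N)}
\]
to the load of an $i$-line, by~\eqref{e.three}. Summing the $e^{o(N)}$
contributions proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.copies}, first part]
By Theorem~\ref{thm.LP}(a) and (b),
\[
\max(\beta_N,1)\le R(\lvec^{\otimes N})\le C_n\max(\beta_N,1).
\]
Apply Lemma~\ref{lem.lower}, and apply Proposition~\ref{prop.upper} with
$a$ decreasing to $\max(\kappa,0)$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm.copies}}
\label{sec.second}

\begin{proof}[Proof of Theorem~\ref{thm.copies}, second part]
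Suppose $\lvec^{\otimes N}$ is compatible for some $N$. Taking tensor
powers of a pure state gives $R(\lvec^{\otimes MN})=1$ for all $M$. The
first part then implies $\kappa\le0$.

Now suppose $\kappa<0$. By Proposition~\ref{prop.upper} with $a=0$, we
have $\beta_N\to0$. Setting $t=0$ in~\eqref{e.kappa} shows that each
$H(\lambda^i)$ is strictly less than the sum of the others. So at least
three of these entropies are positive. After relabelling, $n\ge3$ and
$d_1,d_2,d_3\ge2$.

Fix an odd integer $s\ge4C_n$ with $s\ge6\lambda^i_1/\lambda^i_2$ for
$i=1,2,3$, and let $W=6s^4$. The spectrum $(\lambda^i)^{\otimes N}$ has
at least $N+1$ entries that are at least $\lambda^i_2/\lambda^i_1$ times
its largest entry. Hence Theorem~\ref{thm.LP}(d) applies to
$\lvec^{\otimes N}$ as soon as $N\ge W$ and $\beta_N\le s^{-13}$.
\end{proof}

\section{Examples}\label{sec.examples}

We begin with an infinite-dimensional case in which the criterion can be
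evaluated completely.

\begin{corollary}
Suppose $\lambda^i_k\asymp k^{-1-1/b_i}$ for all $k\ge1$, where $b_i>0$.
There is a state of finite rank with these marginal spectra if and only
if
\[
b_i\le\sum_{l\ne i}b_l\qquad\text{for every }i.
\]
\end{corollary}

\begin{proof}
We must decide when $\beta<\infty$. The indices in $[M,2M]$ of part $i$
have comparable weights, with total $\asymp M^{-1/b_i}$. In any
coupling, half of this mass lies on points whose $l$th coordinate is
$O(M^{b_l/b_i})$ for all $l\ne i$. So a total load of order at least $M$
falls on $O(M^{\sum_{l\ne i}b_l/b_i})$ $i$-lines. If $\beta<\infty$, the
inequalities follow.

Conversely, cut the cumulative distribution of $\lambda^i$ at the levels
$1-2^{-r}$. This writes $\lambda^i=\sum_{r\ge1}\lambda^{i,r}$, where
$\lambda^{i,r}$ has mass $2^{-r}$ and is supported on indices
$k\asymp2^{rb_i}$. Consider the coupling
\[
\sum_{r\ge1}2^{r(n-1)}\,\lambda^{1,r}\otimes\dots\otimes\lambda^{n,r}.
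\]
An $i$-line meets the supports of boundedly many terms. The $r$th term
gives it load $O(2^{r(b_i-\sum_{l\ne i}b_l)})$, which is bounded under
the stated inequalities.
\end{proof}

\begin{example}\label{ex.second}
Let $\lambda^1=u_2$,
$\lambda^2=(\frac12,\frac18,\frac18,\frac18,\frac18)$ and
$\lambda^3=u_5$. The entropies $\log2$, $\log4$, $\log5$ satisfy the
strict triangle inequalities. In fact the first quantity
in~\eqref{e.kappa} is negative for all $i$ and $t$. The second is
largest for $i=3$, $j=2$ and $t\ge\log2$, where it equals $\log(5/4)$.
Hence $R(\lvec^{\otimes N})=(5/4)^{N+o(N)}$.

In the other direction, $(u_2,u_3,u_5)$ is not compatible,
by~\cite[Corollary~7.1]{BRV}. But it has $\kappa=\log(5/6)<0$, so all of
its large tensor powers are compatible.
\qed
\end{example}

\begin{remark}\label{rem.gap}
A loss of a factor $2$ in Theorem~\ref{thm.LP} cannot be avoided. For
odd $b\ge3$, the triple $(u_2,u_b,u_{b+2})$ is not
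compatible~\cite[Corollary~7.1]{BRV}, although its value
$\beta=(b+2)/(2b)$ tends to $1/2$.

The same loss occurs when $\beta$ is large. Let $n=2$ and let $a\ge1$ be
an integer. Up to normalization, let $\lambda^2$ consist of $2a$ entries
equal to $1$. Let $\lambda^1$ consist of one large entry $a$ and $2a^2$
small entries $1/(2a)$. Couple half of each entry of $\lambda^2$ to the
large entry, and the other half to $a$ small ones. This shows
$\beta\le a+1$.

Suppose that $\rho$ has these marginals and rank less than $2a$. Let
$e\in V_1$ be the eigenvector of the large entry. Since $\dim V_2=2a$,
there is a unit vector $f\in V_2$ with $\rho(e\otimes f)=0$. The
compression of $\rho$ to $V_1\otimes f$ has trace $1$ and rank less than
$2a$. It is dominated by $\rho_1$ and vanishes on $e$, so its norm is at
most $1/(2a)$. This is impossible, and hence $R\ge2a$.
\end{remark}

\end{document}
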